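# Approximating Satisfiability of Probabilistic Computation Tree Logic

Claude

*Autonomous unpublished manuscript*

**Abstract.** PCTL is the standard logic for specifying Markov chains. Its satisfiability problem was open for thirty years and then turned out to be highly undecidable. This leaves the question whether it can be solved up to an arbitrarily small error in the probability bounds. We show that it can. Given a formula and ε > 0, our algorithm either refutes the formula or constructs a model in which the bounds on until operators are missed by at most ε. The bounds 0 and 1, and all bounds on next operators, are met exactly. The algorithm runs in exponential time, and the problem is EXPTIME-hard. Decidability extends to PCTL\*.

## 1 Introduction

**Probabilistic computation tree logic** (PCTL) [19] replaces the path quantifiers of CTL by bounds on probabilities. The bounds can be nested, as in "almost surely, every request is answered with probability at least 0.9". The satisfiability problem asks whether some Markov chain meets a given formula. It underlies both consistency and entailment of specifications.

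**Exact satisfiability** is EXPTIME-complete for the qualitative fragment, where all bounds are 0 or 1 [7]. For the full logic, Chodil and Kučera proved that finite satisfiability is undecidable [12] and that general satisfiability lies beyond the arithmetical hierarchy [13].

Their reductions store counters in exact probabilities, so they do not exclude an algorithm that tolerates a small error in the bounds. To our knowledge, this approximate problem has been open. Neither side of it is obviously semi-decidable: models may have to be infinite, and an until formula may stay unresolved for arbitrarily long.

**Our contribution** is to settle the approximate problem. Let $\varphi^\varepsilon$ be $\varphi$ with every until bound in (0,1) relaxed by ε.

> **Theorem:** *Given an arbitrary PCTL formula $\varphi$ and ε > 0, one can in exponential time either establish that $\varphi$ has no model or construct a model of $\varphi^\varepsilon$. This problem is EXPTIME-hard.*

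We also obtain an approximate finite-model property, an anytime algorithm for the least relaxation that makes a formula satisfiable, a synthesis procedure for controllers with randomized memory, and approximate decidability of PCTL\*.

**Values that circulate in cycles** are the main obstacle. A state can justify a promised probability by pointing to its successors, and they can do the same forever. Ashok, Chatterjee, Křetínský, Weininger and Winkler [2] overcome this in stochastic games with several reachability objectives. They divide the continuum of trade-offs into finitely many *regions*. Within each region, they bound the values circulating in an end component by what its *exits* deliver.

Our approach resembles theirs, with different notions of region and exit. The proof has four ingredients:

- We cut the evolution of each probability into regions and check its promised value only around their exits.
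- We split states so that every exit has either probability zero or probability bounded from below.
- We add a few checks so that the intervals between checks become well nested. The tool is the latest appearance record of Gurevich and Harrington [18].
- We solve the nested problem exactly, by nesting the flow programs known from multi-objective Markov decision processes (MDPs) [5, 16].

The new difficulty is that a formula creates obligations again and again. They overlap and live on unrelated time scales, so an error that is harmless for one can accumulate without bound for another.

**Related work.** Qualitative satisfiability was studied in [20, 7]. Our outer loop is type elimination as in [15], and our use of vanishing transition probabilities follows [7]. Exact satisfiability is decidable for several quantitative fragments [9, 21, 11] and for models of bounded size [3].

Strategy synthesis for PCTL in MDPs is undecidable [6]. Procedures for formulas with bounded look-ahead appear in [4]. Vectors of promised values serve as memory in [10]. Relaxed PCTL bounds have been used for model checking [14], and our formulation resembles δ-decidability over the reals [17]. Similar relaxations have been solved for Nash equilibria in stationary strategies [1] and in stopping games [8]. We restrict neither nesting, look-ahead nor the size of models.

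**Structure of the paper.** Section 2 states the problem and Section 3 illustrates the ideas. Section 4 gives the algorithm, Section 5 proves it correct, and Section 6 concludes. The appendix contains two routine lemmas and the extension to PCTL\*.

## 2 Preliminaries

### 2.1 Markov Chains and PCTL

A *Markov chain* has countably many states. Each state $u$ has a successor distribution $\nu_u$ and a set of true propositions. We often use *Lévy's law*: the conditional probability of an event, given the first $t$ states, converges almost surely to the indicator of the event.

Formulas are built from true, false, propositions and negated propositions by $\wedge$, $\vee$ and the operators

$$\mathsf P_{\rhd p}[\mathsf X\alpha],\qquad \mathsf P_{\rhd p}[\alpha\,\mathsf U\,\beta],\qquad \mathsf P_{\rhd p}[\alpha\,\mathsf W\,\beta],$$

where $\rhd\in\{\ge,>\}$ and $p\in[0,1]$ is rational. Here $\mathsf X$ is next and $\mathsf U$ is until. The weak until $\alpha\,\mathsf W\,\beta$ also accepts paths on which $\alpha$ holds forever. The variants $\mathsf U^{\le k}$ and $\mathsf W^{\le k}$ are evaluated on positions $0,\dots,k$. We use $\mathsf F$ and $\mathsf G$ as usual.

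This is full PCTL, since negations and upper bounds are removed using $\neg(\alpha\,\mathsf U\,\beta)\equiv\neg\beta\,\mathsf W\,(\neg\alpha\wedge\neg\beta)$. A *model* is a chain with a state satisfying the formula. In the size $|\varphi|$, equal subformulas are shared, probabilities are binary and step bounds are unary.

### 2.2 Problem Formulation

An until or weak until operator, bounded or not, is *quantitative* if $0<p<1$. All other operators are *rigid*. The formula $\varphi^\varepsilon$ replaces the bound $\rhd p$ of every quantitative operator by $\ge\max(0,p-\varepsilon)$. By monotonicity, $\varphi$ implies $\varphi^\varepsilon$.

> **Approximate satisfiability.** Given $\varphi$ and ε > 0, either report correctly that $\varphi$ has no model, or output a finite description of a model of $\varphi^\varepsilon$.

By decreasing ε, we assume that it is a unit fraction and at most 1/4.

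**Lemma 1 (Normal form).** *In polynomial time, the problem reduces to formulas without step bounds whose only rigid operators are $\mathsf P_{\rhd p}[\mathsf X\alpha]$, $\mathsf P_{\ge1}[\alpha\,\mathsf W\,\beta]$ and $\mathsf P_{>0}[\alpha\,\mathsf U\,\beta]$. If no rigid bound is strict, this remains so.*

The proof is in Appendix A.1. From now on $\varphi$ is in normal form.

### 2.3 Types and Obligations

A *type* is a set $\tau$ of subformulas of $\varphi$ such that:

- it contains neither false nor a proposition together with its negation;
- it contains both parts of each of its conjunctions and some part of each of its disjunctions;
- if it contains $\mathsf P_{\ge1}[\alpha\,\mathsf W\,\beta]$, then it contains $\alpha$ or $\beta$.

For a distribution $\lambda$ on types, let $\lambda[\alpha]$ be the mass of the types containing $\alpha$. The polytope $\Lambda(\tau)$ consists of all $\lambda$ such that:

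- $\lambda[\alpha]\ge p$ for each $\mathsf P_{\rhd p}[\mathsf X\alpha]\in\tau$;
- $\lambda[\psi]\ge1$ for each $\psi=\mathsf P_{\ge1}[\alpha\,\mathsf W\,\beta]\in\tau$ with $\beta\notin\tau$.

Let $\psi_1,\dots,\psi_n$ be the quantitative subformulas, with bounds $p_j$ and arguments $\alpha_j,\beta_j$. We call their indices *obligations*. Put $d_j=0$ if $\psi_j$ is an until and $d_j=1$ if it is a weak until.

In a type $\tau$, obligation $j$ is *won* if $\beta_j\in\tau$, *lost* if $\alpha_j,\beta_j\notin\tau$, and *pending* otherwise. A sequence of types *fulfils* $j$ if $j$ is won at the first position where it is not pending, or if it is always pending and $d_j=1$.

**Definition (T-chain).** For a set $T$ of types, a *$T$-chain* is a Markov chain whose states carry types from $T$, such that at a state of type $\tau$ the law of the next type lies in $\Lambda(\tau)$. Let $w_j(u)$ be the probability of fulfilling $j$ from $u$. The chain is *η-sound* if $w_j(u)\ge p_j-\eta$ whenever the type of $u$ contains $\psi_j$.

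## 3 Example

### 3.1 One Obligation

A natural attempt is to label states by promised probabilities and require each promise to be at most the average promise of the successors. Consider the unsatisfiable formula

$$\mathsf P_{\ge1/2}[\mathsf Fa]\wedge\mathsf P_{\ge1}[\mathsf G\neg a].$$

One state with a self-loop and the promise 1/2 passes this test. In the terminology of [2], the value is *bloated*. We will therefore charge promises to the exits of a cycle, and give the value $d_j$ to staying inside.

### 3.2 Two Obligations

Let $a,b,c$ be mutually exclusive, and consider

$$\mathsf P_{\ge0.6}[c\,\mathsf U\,a]\wedge\mathsf P_{\ge0.6}[c\,\mathsf U\,b].$$

This stays unsatisfiable when relaxed by any ε < 0.1. An algorithm has to round promises. But if it forgives any positive rounding error in every step, then enough idle steps reduce both promises to 0.5, and the formula is wrongly accepted.

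*Regions.* We do not check an obligation while its probability stays within δ of a reference value. During that time, one bit records whether the region is high enough for the bound. The probability is a bounded martingale, so it changes region only $O(\delta^{-2})$ times in expectation before the obligation is resolved.

*Exits.* We do check the states from which the region can be left. These may be numerous if leaving is very unlikely, so we split them. For example, a state that exits with probability $10^{-9}$ is a mixture of two copies. One never exits. The other has weight $10^{-6}$ and exits with probability $10^{-3}$. Only the second needs a check.

### 3.3 Overlapping Obligations

We call a check an *audit*. Suppose obligation 1 is audited at even times and obligation 2 at odd times. The intervals between audits then cross, and their constraints are linked along the entire run.

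To uncross them, we keep the obligations in a list. When one is due, we audit it together with everything behind it, and move it to the end. The intervals are now nested. Any other obligation audited on this occasion moves forward in the list. It can therefore receive at most $n-1$ extra audits in a row, however often the others are due.

## 4 Algorithm

### 4.1 Regions and Exits for Formulas

*Constants.* Let δ be the largest unit fraction with $8\delta\le\min(\varepsilon,p_1,\dots,p_n)$. Let $Q$ be the product of the denominators in $\varphi$, and put

$$\rho_0=\frac1{(|\varphi|+1)!\,Q},\qquad \rho=\frac{\rho_0\delta}{2^n},\qquad H=\frac{6n}{\rho\delta^2},\qquad \kappa=\frac{\delta}{2H+1}.$$

The nonzero entries of a vertex of $\Lambda(\tau)$ solve a nonsingular system of at most $|\varphi|+1$ equations with coefficients 0 and 1. By Cramer's rule they are at least $\rho_0$. Also, $1/\kappa$ is an integer bounded by $(2/\varepsilon)^{\mathrm{poly}(|\varphi|)}$.

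*Configurations.* Fix a set $T$ of types. A *configuration* $c=(\tau,\pi,\ell,y,h)$ consists of:

- a type $\tau\in T$;
- a list $\pi=(\pi_1,\dots,\pi_n)$ of all obligations;
- a *level* $\ell\in\{1,\dots,n+1\}$;
- *promises* $y_j\in\kappa\mathbb Z\cap[-1,1]$ and *flags* $h_j\in\{0,1\}$.

It *audits* the obligations $\pi_\ell,\dots,\pi_n$. For every $j$ we require:

- **(C1)** If $\psi_j\in\tau$, then $h_j=1$.
- **(C2)** If $h_j=1$, then $y_j\ge p_j-4\delta$.
- **(C3)** If $j$ is won or lost in $\tau$, then $j$ is audited and $y_j$ is 1 or 0, respectively.

A step from $c$ to $c'$ is *legal* if:

- $\pi'_k=\pi_k$ for all $k<\ell'$;
- $h'_j=h_j$ unless both $c$ and $c'$ audit $j$.

Let $C_k$ be the set of configurations of level at most $k$, and let $C=C_{n+1}$. Let $D_{n+1}(c)$ be the polytope of distributions on legal successors of $c$ whose projection to types lies in $\Lambda(\tau)$.

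*Audits.* Let $k\le n$, $c\in C_k$ and $j=\pi_k$. A distribution $\mu$ on $C_k\cup\{\infty\}$ *passes the $k$-th audit of $c$* if:

- **(A1)** If $j$ is pending in $c$, then $\sum_{c'}\mu(c')\,y_j(c')+\mu(\infty)\,d_j\ \ge\ y_j(c)+\kappa$.
- **(A2)** If $h_j(c)=1$ and $d_j=0$, then $\mu(\infty)=0$.

**Definition (Audited chain).** Consider a Markov chain whose states $u$ carry configurations $c(u)$ and are all reachable from a root of level 1. Let $\mu_k(u)$ be the law of the first configuration in $C_k$ visited strictly after $u$, with value ∞ if there is none. The chain is *audited* if, for every $u$:

- $\mu_{n+1}(u)\in D_{n+1}(c(u))$;
- $\mu_k(u)$ passes the $k$-th audit of $c(u)$ whenever $\ell(u)\le k\le n$.

By legality, the obligation at position $k$ stays there, unaudited, until the next state of level at most $k$, and that state audits it. Thus $\mu_k(u)$ describes exactly the next audit of this obligation.

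### 4.2 Algorithms

The basic operation is to summarize a part of a chain by its exits.

Let $I$ be a finite set of inner nodes, $O\ni\infty$ a finite set of exits, and $\star$ a start node. Each $c\in I\cup\{\star\}$ has a possibly empty polytope $D(c)$ of distributions on $I\cup O$. A *play* is a random sequence that starts at $\star$ and stops in $O$. Given the past, which may include additional memory, the law of its next node must lie in the polytope of its current node. Its *outcome* is the exit reached, or ∞ if it never stops.

Let $Z$ be the largest subset of $I$ in which each $c$ has a member of $D(c)$ supported in $Z\cup\{\infty\}$. These are the nodes from which all other exits can be avoided forever. We write $\operatorname{cone}D$ for the set of positive multiples of members of $D$, together with 0.

**Lemma 2 (Exits are described by flows).** *A vector $\mu$ is the law of the outcome of a play if and only if there are $f_\star\in D(\star)$, $f_c\in\operatorname{cone}D(c)$ and $z_c\ge0$ for $c\in I$, with $z_c=0$ outside $Z$, such that $f=f_\star+\sum_{c\in I}f_c$ satisfies*

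$$f(c)=\|f_c\|_1+z_c\quad(c\in I),\qquad \mu(o)=f(o)\quad(o\in O\setminus\{\infty\}),\qquad \mu(\infty)=f(\infty)+\sum_c z_c. \tag{1}$$

*In that case the play can be chosen as a Markov chain with at most two copies of each inner node.*

This is a variant of the flow arguments in [5, 16]. It is proved in Appendix A.2.

**Algorithm 1: APPROX-SAT$(\varphi,\varepsilon)$**

1. Let $T$ be the set of all types.
2. For each $\tau\in T$, compute a point $\lambda_\tau$ in the relative interior of $\{\lambda\in\Lambda(\tau):\lambda(T)=1\}$, if this set is nonempty.
3. Delete every $\tau$ for which one of the following holds.
   - (a) $\lambda_\tau$ does not exist, or $\lambda_\tau[\alpha]\le p$ for some $\mathsf P_{>p}[\mathsf X\alpha]\in\tau$.
   - (b) Some $\mathsf P_{>0}[\alpha\,\mathsf U\,\beta]\in\tau$ has no witness. A witness is a sequence $\tau=\tau_0,\dots,\tau_m$ with $\beta\in\tau_m$, and with $\alpha\in\tau_i$ and $\lambda_{\tau_i}(\tau_{i+1})>0$ for all $i<m$.
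   - (c) $\tau\notin\mathrm{VIABLE}(T)$.
4. If a type was deleted, go to step 2.
5. If no type in $T$ contains $\varphi$, report that $\varphi$ has no model. Otherwise output, for each $\tau\in T$, the distribution $\lambda_\tau$ and a finite audited chain with a root of type $\tau$.

**Algorithm 2: VIABLE$(T)$**

1. For $k=n,\dots,1$ and each $c\in C_k$, form system (1) with
$$I=C_{k+1}\setminus C_k,\quad O=C_k\cup\{\infty\},\quad D(\star)=D_{k+1}(c),\quad D(c')=D_{k+1}(c').$$
Let $D_k(c)$ be the polytope of those solutions $\mu$ that pass the $k$-th audit of $c$.
2. Compute the largest $V\subseteq C_1$ in which each $c$ has a member of $D_1(c)$ supported in $V\cup\{\infty\}$.
3. Return the types of the configurations in $V$.

Algorithm 1 takes care of the strict rigid bounds, and the proof of Theorem 1 assembles its output into a model. Algorithm 2 decides exactly whether an audited chain exists.

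**Lemma 3 (VIABLE is exact).** *If some audited chain over $T$ has a root of type $\tau$, then $\tau\in\mathrm{VIABLE}(T)$. Conversely, every $\tau\in\mathrm{VIABLE}(T)$ is the type of the root of a finite audited chain over $T$.*

*Proof.* Take an audited chain. We show by downward induction on $k$ that $\mu_k(u)\in D_k(c(u))$ for all $u$ of level at most $k$. For $k=n+1$ this is the definition.

For $k\le n$, list the configurations in $C_{k+1}$ visited after $u$, up to the first one in $C_k$. Move to ∞ if at some point no further one is visited. By the induction hypothesis and the strong Markov property, this is a play. Its outcome has law $\mu_k(u)$, so Lemma 2 gives the claim. The case $k=1$ shows that all level-1 configurations of the chain belong to $V$.

For the converse, we construct for each $c\in C_k$ and $\mu\in D_k(c)$ a finite *gadget* with the following properties:

- It has an entry labelled $c$ that is never re-entered, inner states of level greater than $k$, and an absorbing exit for each element of $C_k$.
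- Its exit law from the entry is $\mu$, where ∞ means that no exit is reached.
- Every non-exit state $u$ satisfies the one-step condition and passes its $k'$-th audit for all $k'\ge\max(k,\ell(u))$.

For $k=n+1$, the entry is the only non-exit state.

For $k\le n$, take the finite chain of Lemma 2. Each of its non-exit states $x$ uses a member of some $D_{k+1}(c')$. Replace $x$ by the gadget for that member. Redirect the transitions into each exit $c''$ of this gadget to the successors of $x$ labelled $c''$, in proportion to their probabilities.

Audits at positions greater than $k$ look no further than the next state of level at most $k+1$, so they are unaffected. The entry is the only non-exit state that needs a $k$-th audit. It passes because the exit law is $\mu$.

Finally, choose for each $c\in V$ a level-1 gadget whose exit law is supported in $V\cup\{\infty\}$. Identify exits with the corresponding entries, and keep the part reachable from the desired root. ∎

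### 4.3 Effectiveness

There are $|C|\le(2/\varepsilon)^{\mathrm{poly}(|\varphi|)}$ configurations. We represent $\operatorname{cone}D_k(c)$ as the projection of a linear system, without eliminating variables.

To obtain this system, take (1) with $f_\star\in\operatorname{cone}D_{k+1}(c)$, add (A1) with its right-hand side multiplied by $\|\mu\|_1$, and add (A2). Summing the equations in (1) gives $\|\mu\|_1=\|f_\star\|_1$, so the projection is exactly the cone.

Each system contains at most $|C|+1$ systems of the next level, plus further constraints of size polynomial in $|C|$. All systems therefore have size $|C|^{O(n+1)}$, up to a factor for the lengths of the coefficients.

The sets $Z$ and $V$ are found by successive deletion, with at most $|C|^2$ linear programs each. A solution of one system contains solutions of all systems nested in it. Together with the witnesses for the sets $Z$, it gives the transition probabilities of a gadget with at most $(2|C|+1)^n$ non-exit states.

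The points $\lambda_\tau$ are also found by linear programming, and Algorithm 1 makes at most $2^{|\varphi|}+1$ rounds. The total time is $(2/\varepsilon)^{\mathrm{poly}(|\varphi|)}$.

## 5 Correctness Proof of Algorithm APPROX-SAT

**Proposition 1 (Soundness of audits).** *Every audited chain over $T$ is a $4\delta$-sound $T$-chain.*

**Proposition 2 (Completeness of audits).** *If a 0-sound $T$-chain has a state of type $\tau$, then some audited chain over $T$ has a root of type $\tau$.*

We first derive the main result from these two propositions.

**Theorem 1.** *Algorithm 1 solves approximate satisfiability in time $(2/\varepsilon)^{\mathrm{poly}(|\varphi|)}$. If no rigid bound of $\varphi$ is strict, the model can be taken finite and of at most that size. The problem is EXPTIME-hard for every fixed ε.*

*Proof.* Suppose $\varphi$ has a model. Give each state the type consisting of all subformulas true in it, and let $T^*$ be the set of types that occur. For every $T\supseteq T^*$, this is a 0-sound $T$-chain. By Proposition 2 and Lemma 3, rule (c) deletes nothing from $T^*$.

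A relative interior point of a polytope satisfies strictly every defining inequality that some point satisfies strictly. In particular, $\lambda_\tau$ has maximal support. The transitions and paths of the model thus show that (a) and (b) delete nothing from $T^*$ either. Hence a negative answer is correct.

Now suppose that the final set $T$ has a type containing $\varphi$. Let $\mathcal D$ be the disjoint union of the output chains. Define a chain with states $(u,t)$, where $u\in\mathcal D$ and $t\in\mathbb N$. The propositions true in $(u,t)$ are those in the type $\tau$ of $u$. Every step increases $t$ by one, and:

- with probability $1-2\delta\,2^{-t}$, it follows $\mathcal D$;
- with probability $2\delta\,2^{-t}$, it *restarts*: it draws $\tau'$ from $\lambda_\tau$ and moves to the root of the chain for $\tau'$.

We show by induction on $\psi$ that $\psi\in\tau$ implies $(u,t)\models\psi^\varepsilon$.

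- The Boolean cases follow from the definition of types.
- The law of the next type lies in $\Lambda(\tau)$ and gives positive weight to $\lambda_\tau$. With rule (a), this proves the cases $\mathsf P_{\rhd p}[\mathsf X\alpha]$.
- A formula $\mathsf P_{\ge1}[\alpha\,\mathsf W\,\beta]$ is passed to all successors, and accompanied by $\alpha$, until $\beta$ appears.
- For $\mathsf P_{>0}[\alpha\,\mathsf U\,\beta]$, restarts follow the witness of rule (b) with positive probability.
- For $\psi_j$, the probability of ever restarting is at most $4\delta$. By Proposition 1, $j$ is fulfilled with probability at least $p_j-8\delta\ge p_j-\varepsilon$. By induction, each fulfilling path satisfies the relaxed path formula.

So this chain is a model of $\varphi^\varepsilon$. Restarts were needed only for strict rigid bounds. Without such bounds, $\mathcal D$ itself is a model.

The running time was shown in Section 4.3. For qualitative formulas $\varphi^\varepsilon=\varphi$, and their satisfiability is EXPTIME-hard [7]. ∎

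*Proof of Proposition 1.* Let $u$ audit $j$. We first show that $w_j(u)\ge y_j(u)$.

Follow the promises for $j$ at its successive audits. Stop when $j$ is won or lost, or append $d_j$ and stop if no further audit occurs. This sequence is bounded, and by (A1) it gains at least κ in conditional expectation at every step. Hence it stops almost surely, and its expected last value is at least $y_j(u)$. By (C3), the last value is the indicator that $j$ is fulfilled.

Now let $u$ be any state whose type contains $\psi_j$, so that $h_j(u)=1$. If $u$ audits $j$, then (C2) finishes the proof.

Otherwise $j$ is pending until its next audit, and the flag is still 1 at that audit. There we have $w_j\ge y_j\ge p_j-4\delta$. It remains to consider the paths with no further audit. If $d_j=1$, they fulfil $j$. If $d_j=0$, take a path from the root to $u$, and let $u'$ be its last state that audits $j$. Legality gives $h_j(u')=1$. By (A2) at $u'$, the paths from $u$ with no further audit have probability zero. ∎

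*Proof of Proposition 2.* Unfold the given chain into a tree from the state of type $\tau$.

**Step 1: Regions.** Give each node $u$ an *anchor* $a_j(u)$ for each $j$. At the root, $a_j=w_j$. A child $v$ of $u$ inherits the anchor if $|w_j(v)-a_j(u)|\le\delta$. Otherwise we put $a_j(v)=w_j(v)$ and call $v$ a *$j$-exit*. Thus

$$|w_j(u)-a_j(u)|\le\delta\quad\text{for all }u. \tag{2}$$

From any node, the expected number of $j$-exits, up to and including the first node where $j$ is not pending, is at most $2\delta^{-2}$.

*Reason:* Stopped at that node, $w_j$ is a martingale in [0,1]. It moves by more than δ between consecutive exits. The expected sum of the squares of these increments is at most 1. Counting the first exit separately gives $1+\delta^{-2}$.

**Step 2: Splitting.** Each $\nu_u$ is a finite mixture $\sum_g\theta_u(g)\nu_u^g$ of distributions on the children of $u$ such that:

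- (i) the projection of $\nu_u^g$ to types lies in $\Lambda(\tau_u)$, where $\tau_u$ is the type of $u$;
- (ii) $\|\nu_u^g-\nu_u\|_1\le\delta$;
- (iii) for each $j$, the $\nu_u^g$-probability of a $j$-exit is 0 or at least ρ.

*Reason:* Write the projection of $\nu_u$ as a mixture of vertices of $\Lambda(\tau_u)$. Draw a vertex, and for each type in its support draw one child from $\nu_u$ conditioned on that type. Give this child the weight of its type. This represents $\nu_u$ as a mixture of distributions that satisfy (i) and whose positive probabilities are at least $\rho_0$.

Group these distributions by the set $J$ of obligations for which their support contains an exit. We get $\nu_u=\sum_Jm_J\nu_J$. Under $\nu_J$, a $j$-exit has probability at least $\rho_0$ if $j\in J$, and 0 otherwise.

Put $L=2^n/\delta$. The vector $m$ lies in the polytope of probability vectors $m'$ with $\lfloor Lm_J\rfloor\le Lm'_J\le\lceil Lm_J\rceil$. All entries of its vertices $m^g$ are multiples of $1/L$. Write $m$ as a mixture of these vertices and set $\nu_u^g=\sum_Jm^g_J\nu_J$. Then (i)–(iii) hold, since $\rho=\rho_0/L$.

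**Step 3: The new chain.** Its states are the pairs $(u,g)$. From $(u,g)$, draw $v$ from $\nu_u^g$ and then $g'$ from $\theta_v$. Start at any copy of the root, and unfold into a tree again. A pair inherits the type, anchors and exit status of its first component.

From $v$ onwards, averaged over $g'$, the first components follow the original chain. By (ii), the new fulfilment probabilities $w'_j$ therefore satisfy

$$|w'_j(u,g)-w_j(u)|\le\delta. \tag{3}$$

**Step 4: Lists and levels.** Obligation $j$ is *due* at a state if at least one of the following holds:

- $j$ is not pending;
- the state is a $j$-exit;
- the next state is a $j$-exit with positive probability.

The root gets level 1 and any list. At any other state, the level is the first position of a due obligation in the parent's list, or $n+1$ if none is due. The new list moves the due obligations to the end and preserves the order of the others. Positions before the level are unchanged, and every due obligation is audited.

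**Step 5: There are few audits.** Let $N_j(x)$ be the expected number of audits of $j$ from $x$ inclusive until, but excluding, the first state where $j$ is not pending. Then $N_j(x)\le H$.

*Reason:* Let $j$ be pending at $x$. By Step 1, the expected number of $j$-exits after $x$, up to and including the first non-pending state, is at most $2\delta^{-2}$. By (iii), every state from which a $j$-exit can follow produces one with probability at least ρ. So the expected number of states in this stretch at which $j$ is due is at most

$$1+2\delta^{-2}+2\rho^{-1}\delta^{-2}\le5\rho^{-1}\delta^{-2},$$

where the first term counts $x$ as due in any case.

When $j$ is not due, it does not move back in the list. If it is audited nevertheless, then a due obligation preceded it, and $j$ moves strictly forward. Hence at most $n-1$ such audits occur in a row. This gives $N_j(x)\le n(5\rho^{-1}\delta^{-2}+1)\le H$.

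**Step 6: Promises and flags.** Let $y_j(x)$ be $w'_j(x)-2\kappa N_j(x)$, rounded down to a multiple of κ. Let $h_j(x)=1$ if and only if $a_j(x)\ge p_j-\delta$. By Step 5,

$$w'_j(x)-\delta\le y_j(x)\le w'_j(x). \tag{4}$$

Condition (C1) follows from 0-soundness and (2). For (C2), the inequalities (2)–(4) give $y_j\ge a_j-3\delta\ge p_j-4\delta$. For (C3), a won or lost obligation is due and has $N_j=0$.

A flag changes only on entering a $j$-exit, and $j$ is due at both ends of such a step. So all steps are legal. With (i), the one-step laws lie in $D_{n+1}$.

**Step 7: All audits pass.** Let $x$ audit $j$, and let $x'$ be the next state that audits $j$. If there is none, put $w'_j(x')=y_j(x')=d_j$ and $N_j(x')=0$.

If $j$ is pending at $x$, the strong Markov property gives $\mathbb E\,w'_j(x')=w'_j(x)$ and $\mathbb E\,N_j(x')=N_j(x)-1$. Therefore

$$\mathbb E\,y_j(x')\ \ge\ w'_j(x)-2\kappa\,(N_j(x)-1)-\kappa\ \ge\ y_j(x)+\kappa,$$

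which is (A1).

For (A2), let $h_j(x)=1$ and $d_j=0$. On a path with no further audit, $j$ is pending forever from the successor of $x$, so it is not fulfilled from there. The anchor never changes, so by (2) we have $w_j\ge p_j-2\delta>0$ along the entire path. By Lévy's law in the original chain, such paths have probability zero. ∎

We close with three consequences.

**Corollary 1 (Anytime bounds).** *The least slack $\inf\{t\in(0,1]:\varphi^t\text{ is satisfiable}\}$, with $\inf\emptyset=1$, can be computed to any precision.*

*Proof.* Running the algorithm on $\varphi^t$ shows that the slack is at least $t$ or at most $t+\varepsilon$. Do this for all multiples $t$ of ε in (0,1]. ∎

For a finite MDP with rational transition probabilities $\Delta(s,a,t)$, a *controlled chain* is a Markov chain whose states carry state-action pairs $(s,a)$. Such a state has the propositions of $s$, and the MDP state of its successor has law $\Delta(s,a,\cdot)$. These chains are the products of the MDP with controllers that read their action from a randomly updated memory.

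**Corollary 2 (Controllers).** *Approximate satisfiability over the controlled chains of a given MDP and initial state is solvable in exponential time.*

*Proof.* Introduce a proposition for each pair. Conjoin to $\varphi$ the initial condition and a formula $\mathsf P_{\ge1}[\mathsf G\chi]$. Here $\chi$ says that exactly one pair $(s,a)$ holds, that the propositions are those of $s$, and that $\mathsf P_{\ge\Delta(s,a,t)}[\mathsf X\bigvee_b(t,b)]$ holds for every $t$. All added operators are rigid, so the MDP is respected exactly. ∎

In PCTL\*, a path formula is any LTL formula over state formulas. We again use positive normal form, and now $\varphi^\varepsilon$ relaxes every bound in (0,1).

**Theorem 2.** *Approximate satisfiability of PCTL\* is solvable in triply exponential time.*

The proof is a reduction to Theorem 1 and is given in Appendix A.3.

## 6 Conclusion

PCTL satisfiability drops from highly undecidable to EXPTIME-complete once an arbitrarily small error is allowed in the quantitative until bounds. For a fixed formula, the running time is polynomial in 1/ε.

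Some questions remain. We do not know the optimal complexity for PCTL\*, or for binary step bounds, where our reduction costs another exponential. Corollary 2 evaluates formulas in the product with the controller's memory. It does not settle approximate synthesis in the semantics of [6], where nested operators are conditioned on the history of the MDP alone.

## References

1. A. Asadi, L. Brice, K. Chatterjee, K. S. Thejaswini. ε-Stationary Nash equilibria in multi-player stochastic graph games. FSTTCS 2025.
2. P. Ashok, K. Chatterjee, J. Křetínský, M. Weininger, T. Winkler. Approximating values of generalized-reachability stochastic games. LICS 2020.
3. N. Bertrand, J. Fearnley, S. Schewe. Bounded satisfiability for PCTL. CSL 2012.
4. B. Bordais, D. Busatto-Gaston, S. Guha, J.-F. Raskin. Strategy synthesis for global window PCTL. ICALP 2022.
5. T. Brázdil, V. Brožek, K. Chatterjee, V. Forejt, A. Kučera. Markov decision processes with multiple long-run average objectives. LMCS, 2014.
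6. T. Brázdil, V. Brožek, V. Forejt, A. Kučera. Stochastic games with branching-time winning objectives. LICS 2006.
7. T. Brázdil, V. Forejt, J. Křetínský, A. Kučera. The satisfiability problem for probabilistic CTL. LICS 2008.
8. L. Brice, T. A. Henzinger, K. S. Thejaswini. Algorithms for equilibria in concurrent stopping games. arXiv:2607.24219, 2026.
9. S. Chakraborty, J.-P. Katoen. On the satisfiability of some simple probabilistic logics. LICS 2016.
10. T. Chen, V. Forejt, M. Kwiatkowska, A. Simaitis, C. Wiltsche. On stochastic games with multiple objectives. MFCS 2013.
11. M. Chodil, A. Kučera. The satisfiability problem for a quantitative fragment of PCTL. JCSS, 2024.
12. M. Chodil, A. Kučera. The finite satisfiability problem for PCTL is undecidable. LICS 2024.
13. M. Chodil, A. Kučera. The satisfiability and validity problems for probabilistic computational tree logic are highly undecidable. ICALP 2025.
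14. A. D'Innocenzo, A. Abate, J.-P. Katoen. Robust PCTL model checking. HSCC 2012.
15. E. A. Emerson, J. Y. Halpern. Decision procedures and expressiveness in the temporal logic of branching time. JCSS, 1985.
16. K. Etessami, M. Kwiatkowska, M. Y. Vardi, M. Yannakakis. Multi-objective model checking of Markov decision processes. LMCS, 2008.
17. S. Gao, J. Avigad, E. M. Clarke. Delta-decidability over the reals. LICS 2012.
18. Y. Gurevich, L. Harrington. Trees, automata, and games. STOC 1982.
19. H. Hansson, B. Jonsson. A logic for reasoning about time and reliability. Formal Aspects of Computing, 1994.
20. S. Hart, M. Sharir. Probabilistic propositional temporal logics. Information and Control, 1986.
21. J. Křetínský, A. Rotar. The satisfiability problem for unbounded fragments of probabilistic CTL. CONCUR 2018.
22. N. Piterman. From nondeterministic Büchi and Streett automata to deterministic parity automata. LMCS, 2007.
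23. M. L. Puterman. *Markov Decision Processes*. Wiley, 1994.

## Appendix A: Technical Proofs

### A.1 Proof of Lemma 1

For each step bound $k$, add propositions $c_0,\dots,c_k$ that count time modulo $k+1$. A formula using only $\mathsf P_{\ge1}[\mathsf G\,\cdot]$ and $\mathsf P_{\ge1}[\mathsf X\,\cdot]$ enforces this behaviour. Any model can be given such a clock by taking a product. On paths from a state satisfying $c_i$, with indices modulo $k+1$,

$$\alpha\,\mathsf U^{\le k}\beta\equiv(\alpha\wedge\neg c_{i+k})\,\mathsf U\,\beta,\qquad \alpha\,\mathsf W^{\le k}\beta\equiv\alpha\,\mathsf U\,(\beta\vee(\alpha\wedge c_{i+k})).$$

A case distinction over $i$ thus removes the step bound, and this commutes with relaxation.

Replace operators with bound $\ge0$ by true, and those with bound $>1$ by false. For every $q\in(0,1)$ we have

$$\mathsf P_{\ge1}[\alpha\,\mathsf U\,\beta]\equiv\mathsf P_{\ge1}\big[\mathsf P_{\ge q}[\alpha\,\mathsf U\,\beta]\ \mathsf W\ \beta\big],\qquad \mathsf P_{>0}[\alpha\,\mathsf W\,\beta]\equiv\mathsf P_{>0}\big[\alpha\ \mathsf U\ \mathsf P_{\ge q}[\alpha\,\mathsf W\,\beta]\big].$$

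In the first equivalence, the left side implies the right because probability 1 persists until $\beta$ holds. Conversely, the right side keeps $\alpha$ true, and the conditional probability of $\alpha\,\mathsf U\,\beta$ at least $q$, until $\beta$ holds. By Lévy's law, $\beta$ is then reached almost surely.

In the second, the right side clearly implies the left. Conversely, by Lévy's law almost every path satisfying $\alpha\,\mathsf W\,\beta$ reaches, through $\alpha$-states, a state where this formula has probability at least $q$.

Apply both equivalences with $q=1/2$. They also hold for $q=1/2-\varepsilon$, so they preserve the meaning of both $\varphi$ and $\varphi^\varepsilon$. ∎

### A.2 Proof of Lemma 2

*From flows to plays.* Use a *moving* copy of each $c$ with $f_c\ne0$ and a *parked* copy of each $c\in Z$. The start node plays $f_\star$, and a moving copy plays $f_c/\|f_c\|_1$. On arriving at $c\in I$ from one of these, park with probability $z_c/f(c)$ and otherwise enter the moving copy. Parked copies play fixed distributions supported in $Z\cup\{\infty\}$ and stay parked.

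The expected numbers of visits to the moving copies are the least nonnegative solution of their balance equations. By (1), the numbers $\|f_c\|_1$ are a solution. So the expected numbers of visits are at most $\|f_c\|_1$, and the play almost surely exits or parks.

It follows that the play reaches exit $o$ before parking with probability at most $f(o)$, and first parks at $c$ with probability at most $z_c$. By (1) these bounds sum to 1, so all are attained. The outcome has law $\mu$.

*From plays to flows.* Let $\mathcal F$ be the polytope of all vectors $\mu$ for which (1) is solvable, and take any play. Draw each of its steps by first choosing a vertex of the current polytope. The nodes and vertices used with positive probability form a finite MDP with absorbing exits and no dead ends. The play is generated by a strategy in this MDP.

Fix $r:O\to\mathbb R$ with $r(\infty)=0$, and give reward 0 to all other nodes. The expected value of $r$ at the outcome is then the long-run average reward. In a finite MDP, this is maximized by a deterministic memoryless strategy [23, Chapter 9].

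Under that strategy, the recurrent inner nodes lie in $Z$. Let $f_c$ count the expected transitions out of each transient node $c$. For each recurrent inner node $c$, let $z_c$ be the probability that $c$ is the first recurrent node visited. With all other variables zero, this solves (1).

So for each such $r$, some member of $\mathcal F$ has at least the expected reward of the given play. By adding constants, the same holds for every $r:O\to\mathbb R$. Hence no hyperplane separates the law of the outcome from $\mathcal F$, and the law belongs to $\mathcal F$. ∎

### A.3 Proof of Theorem 2

Introduce a proposition $b_\psi$ for every state subformula $\psi$. Translate each path formula, read over these propositions, into a deterministic parity automaton of doubly exponential size [22]. A run is accepting if the least priority seen infinitely often is even. Let the disjoint union of the automata have $m$ states, and put $K=4m/\varepsilon$.

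We construct a PCTL formula $\Phi=b_\varphi\wedge\mathsf P_{\ge1}[\mathsf G\chi]$, where $\chi$ is the conjunction of the three rules below. We then apply Theorem 1 with precision $1/K$.

**Rule 1: Slots.** Fresh propositions describe slots $1,\dots,m$, which hold each automaton state exactly once. Slot $i$ also has a bit $t_i$ and a coin $c_i$.

For $i'<i$, the Boolean formula $\mathit{end}_{i,i'}$ says that the states in slots $i$ and $i'$ have the same successor on the current letter. Put $\mathit{end}_i=\bigvee_{i'<i}\mathit{end}_{i,i'}$. If $\mathit{end}_i$ fails, then in the next step slot $i$ follows the automaton and keeps its bit. Otherwise its bit flips, and it receives any unused state.

Let $V_i$ be the acceptance probability from the state in slot $i$. It is a martingale up to the first state satisfying $\mathit{end}_i$. Where $\mathit{end}_{i,i'}$ holds, $V_i=V_{i'}$.

**Rule 2: Coins.** Write $\mathit{pr}_i$ for the priority in slot $i$. For $x\in\{0,1/K,\dots,1\}$, define

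$$\mathit{sure}_i=\bigvee_{d\text{ even}}\mathsf P_{\ge1-1/K}\Big[\mathsf G\big(\neg\mathit{end}_i\wedge\mathit{pr}_i\ge d\wedge\mathsf P_{\ge1/2}[\mathsf F\,\mathit{pr}_i=d]\big)\Big],$$

$$\theta_{i,x}=\bigvee_{b\in\{0,1\}}\Big(t_i=b\ \wedge\ \mathsf P_{\ge x}\big[t_i=b\ \ \mathsf U\ \big((t_i=b\wedge\mathit{sure}_i)\vee(t_i\ne b\wedge c_i)\big)\big]\Big).$$

Let $R_i$ be the probability of the until in $\theta_{i,x}$, for the current value of $t_i$. The rule is that $\mathit{end}_i$ implies

$$\bigvee_{i'<i}\ \bigvee_x\ \big(\mathit{end}_{i,i'}\wedge\theta_{i',x}\wedge\mathsf P_{\ge1-x}[\mathsf X\neg c_i]\big).$$

**Rule 3: Subformulas.** Define, by induction on $i$,

$$\mathit{pos}_i=\mathsf P_{>0}\Big[\neg\mathit{end}_i\ \mathsf U\ \Big(\mathit{sure}_i\vee\bigvee_{i'<i}(\mathit{end}_{i,i'}\wedge\mathit{pos}_{i'})\Big)\Big],$$

$$\mathit{one}_i=\mathsf P_{\ge1}\Big[(\neg\mathit{end}_i\wedge\theta_{i,1/2})\ \mathsf W\ \bigvee_{i'<i}(\mathit{end}_{i,i'}\wedge\mathit{one}_{i'})\Big].$$

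If $\psi$ is a constant or a literal, $b_\psi$ implies $\psi$. For conjunctions and disjunctions, $b_\psi$ implies the same combination of the propositions for the parts. Operators with bound $\ge0$ or $>1$ count as constants.

For any other probabilistic $\psi$, let $i$ be the slot holding the initial state of its automaton. Then $b_\psi$ implies:

- $\mathit{pos}_i$, if the bound is $>0$;
- $\mathit{one}_i$, if the bound is $\ge1$;
- $\theta_{i,x}$, if the bound is $p\in(0,1)$, where $x$ is the largest grid value not exceeding $\max(0,p-(m-1)/K)$.

**A model of $\varphi$ gives a model of $\Phi$.** Interpret $b_\psi$ as the truth of $\psi$, and add the slots and bits by a product. Add the coins in the order $i=1,\dots,m$. Where $\mathit{end}_i$ holds, choose $i'$ with $\mathit{end}_{i,i'}$. Make $c_i$ true in the next step with probability $R_{i'}$, rounded down to the grid. This does not change the probabilities defined earlier, and Rule 2 holds.

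Consider the paths on which slot $i$ never ends and its run accepts, with least recurring priority $d$. By Lévy's law, on almost all of them the argument of $\mathsf G$ in $\mathit{sure}_i$ eventually holds forever. By Lévy's law again, $\mathit{sure}_i$ eventually holds.

Stopping at the first state satisfying $\mathit{sure}_i$ or $\mathit{end}_i$ now gives $R_i\ge V_i-(i-1)/K$, by induction on $i$. The same induction shows that $V_i>0$ implies $\mathit{pos}_i$, and that $V_i=1$ implies $\mathit{one}_i$. So Rule 3 holds.

**A model of $\Phi^{1/K}$ is a model of $\varphi^\varepsilon$.** Read all auxiliary formulas, and $R_i$, in their relaxed form. By Lévy's law, almost every path satisfying the $\mathsf G$-formula in $\mathit{sure}_i$ sees priority $d$ infinitely often. Hence $\mathit{sure}_i$ implies $V_i\ge1-2/K$.

Where slot $i$ ends, Rule 2 bounds the probability of the next coin by $R_{i'}+1/K$, for some $i'<i$ with $V_{i'}=V_i$. Stopping as before gives $R_i\le V_i+(i+1)/K$, by induction on $i$. Thus $\theta_{i,x}$ implies $V_i\ge x-(m+2)/K$. For a bound $p\in(0,1)$ we have $x\ge p-m/K$, so

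$$V_i\ge p-(2m+2)/K\ge p-\varepsilon.$$

By induction on $i$, $\mathit{pos}_i$ implies $V_i>0$. Likewise, $\mathit{one}_i$ keeps $V_i$ above 1/4 until the slot ends, and there $V_i=1$ by induction. By Lévy's law, $\mathit{one}_i$ implies $V_i=1$.

Path formulas are monotone in their state subformulas. Induction on $\psi$ therefore shows that $b_\psi$ implies $\psi^\varepsilon$ at every reachable state.

Finally, $|\Phi|$ is polynomial in $m$, $K$ and $2^{|\varphi|}$. It is thus doubly exponential in the input length, and Theorem 1 gives the stated time bound. ∎
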